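\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Nb}{\overline{\N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The UCT for decomposable $C^*$-algebras without nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willett and Yu proved that a separable unital $C^*$-algebra satisfies the Universal Coefficient Theorem (UCT) if it decomposes over nuclear UCT subalgebras. They asked whether nuclearity can be removed, or weakened to exactness. We answer both questions.

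In $E$-theory, nuclearity can be removed. In $KK$-theory, it can be replaced by the existence of approximate completely positive retractions onto the subalgebras, or by $K$-nuclearity or the lifting property of the ambient algebra. In these results we ask that the near inclusions in a decomposition hold at all matrix levels. This is automatic by the recently announced solution of Kadison's similarity problem.

On the other hand, the $KK$-theoretic statement is false for exact $C^*$-algebras. We construct a simple, purely infinite, exact $C^*$-algebra that fails the UCT, although it is the closure of an increasing union of subalgebras that are $KK$-equivalent to $\C$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine the role of nuclearity in local criteria for the Universal Coefficient Theorem. The $C^*$-algebras in this introduction are separable.

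\subsection{The Universal Coefficient Theorem}

Call a separable $C^*$-algebra $B$ \emph{acyclic} if $K_*(B)=0$. A $C^*$-algebra $A$ satisfies the \emph{UCT} of Rosenberg and Schochet if and only if $KK(A,B)=0$ for all acyclic $B$, and if and only if $A$ is $KK$-equivalent to a commutative $C^*$-algebra \cite{RS,Sk}. We say that $A$ satisfies the \emph{$E$-UCT} if $E(A,B)=0$ for all acyclic $B$, where $E$ is the theory of Connes and Higson \cite{CH}. This means that $A$ is $E$-equivalent to a commutative $C^*$-algebra (see Lemma \ref{triangle}). The UCT implies the $E$-UCT, and the two agree for nuclear $C^*$-algebras.

Skandalis \cite{Sk} found exact $C^*$-algebras that fail the UCT. Whether a nuclear $C^*$-algebra can fail it is a well-known problem, which we do not settle. Two local criteria are known in the nuclear case. Dadarlat \cite[Theorem 1.1]{Da03} showed that a nuclear $C^*$-algebra satisfies the UCT if it is locally approximated by UCT subalgebras. Willett and Yu \cite[Theorem 1.2]{WY} showed that a unital $C^*$-algebra satisfies the UCT if it \emph{decomposes} over nuclear UCT subalgebras. Later work on decompositions \cite{JW,AL,ALL} has concentrated on the associated complexity rank.

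In \cite[Remark 1.11]{WY}, Willett and Yu ask whether their theorem survives if nuclearity is dropped, or replaced by a weaker condition such as exactness. To our knowledge, both questions have remained open.

\subsection{Decompositions and the main theorems}

We write $x\in_\epsilon C$ if $x$ is at distance less than $\epsilon$ from $C$. We write $F\subset_\epsilon C$ if $x\in_\epsilon C$ for every contraction $x\in F$. The following is \cite[Definition 1.1]{WY}, together with a matricial variant.

\begin{definition}\label{decomp}
A unital $C^*$-algebra $A$ \emph{decomposes} over a class $\mathcal{C}$ if the following holds. Given finitely many contractions $x\in A$ and $\epsilon>0$, one can find subalgebras $C,D,F\in\mathcal{C}$ containing $1_A$, and $h\in F$ with $0\leq h\leq 1$, such that:
\begin{enumerate}[(i)]
\item $\|[h,x]\|<\epsilon$ for each given $x$;
\item $hx\in_\epsilon C$, $(1-h)x\in_\epsilon D$ and $h(1-h)x\in_\epsilon F$ for each given $x$;
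\item $F\subset_\epsilon C$ and $F\subset_\epsilon D$.
\end{enumerate}
It \emph{decomposes completely} if one can also arrange that $M_k(F)\subset_\epsilon M_k(C)$ and $M_k(F)\subset_\epsilon M_k(D)$ for all $k$.
\end{definition}

Our first theorem has no approximation hypothesis on $A$ or on the pieces.

\begin{theorem}\label{mainE}
Let $A$ be a separable unital $C^*$-algebra that decomposes completely over the $C^*$-algebras satisfying the $E$-UCT. Then $A$ satisfies the $E$-UCT.

Consequently, $A$ satisfies the UCT if and only if $KK(A,B)\to E(A,B)$ is injective for all separable $B$. This is the case if $A$ is nuclear, is $K$-nuclear, or has the lifting property.
\end{theorem}

The second theorem stays within $KK$-theory. Call a $C^*$-subalgebra $C\subseteq A$ \emph{cp-complemented} if there are contractive completely positive (ccp) maps $\beta_i:A\to C$ with $\beta_i(c)\to c$ for all $c\in C$. Ranges of conditional expectations are cp-complemented. So are all nuclear subalgebras, by Arveson's extension theorem.

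\begin{theorem}\label{mainKK}
Let $A$ be a separable unital $C^*$-algebra that decomposes completely over its cp-complemented subalgebras satisfying the UCT. Then $A$ satisfies the UCT.
\end{theorem}

Completeness is automatic if $F\subseteq C\cap D$. It is also automatic in general, by the following result.

\begin{proposition}\label{auto}
Suppose that $A$ is separable and decomposes over $\mathcal{C}$.
\begin{enumerate}[(i)]
\item If the algebras $F$ can be chosen nuclear, then $A$ decomposes completely over $\mathcal{C}$.
\item The same conclusion holds with no condition on $F$, given the positive solution of Kadison's similarity problem in \cite{OAI}.
\end{enumerate}
\end{proposition}

By part (i), Theorem \ref{mainKK} contains the UCT theorem of Willett and Yu. By part (ii), the word ``completely'' can be deleted from both theorems. The reference \cite{OAI} is a recent preprint. We use it only in part (ii) and in Corollary \ref{complexity}.

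\subsection{An exact counterexample}

The next theorem shows that the passage to $E$-theory in Theorem \ref{mainE} cannot be avoided, and that cp-complementation cannot be dropped from Theorem \ref{mainKK}. By a \emph{cone} we mean a $C^*$-algebra of the form $C_0((0,1],P)$.

\begin{theorem}\label{counter}
\begin{enumerate}[(i)]
\item There is a separable exact $C^*$-algebra $A$ with $KK(A,A)\neq 0$ that is the closure of an increasing union of cones.
\item There is a separable, unital, simple, purely infinite, exact $C^*$-algebra that fails the UCT, and is the closure of an increasing union of unital subalgebras that are $KK$-equivalent to $\C$.
\end{enumerate}
\end{theorem}

The algebra in (ii) decomposes completely over exact UCT algebras: take $C=D=F$ and $h=1$. Thus neither the theorem of Willett and Yu nor that of Dadarlat extends to exact $C^*$-algebras.

Injectivity of the connecting maps is the essential point here. Thiel \cite{Th} showed that a $C^*$-algebra of trivial shape is an inductive limit of projective, hence contractible, $C^*$-algebras. Together with the known failure of excision in $KK$-theory \cite{Sk91}, this gives inductive limits of contractible algebras that fail the UCT. However, those connecting maps need not be injective, so they do not give decompositions.

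\subsection{Strategy for the proofs}

We do not use controlled $KK$-theory. If $F\subseteq C\cap D$, then the algebra
$$
M=\{g\in C_0(\R,A)\mid g(t)\in C \text{ for } t\leq 0,\ g(0)\in F,\ g(t)\in D \text{ for } t\geq 0\}
$$
is an extension of $F$ by $SC\oplus SD$. The formula $f\otimes a\mapsto (t\mapsto f(h+t)a)$, in the style of \cite{CH}, approximately deforms the suspension $SA$ into $M$. We show that the UCT passes through such deformations. This uses the topology on $E$-theory of Carri\'on and Schafhauser \cite{CS}, which follows Dadarlat's work on $KK$-theory \cite{Da05}; see \cite{BD,Ca} for related structural results.

When $F$ is only nearly contained in $C$ and $D$, there is no such algebra $M$. To repair this, we use the UCT for $F$ to deform a stabilization of $F$ into a \emph{nuclear} subalgebra. We then move that subalgebra with the near inclusion theorem of Hirshberg, Kirchberg and White \cite{HKW}.

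The counterexample adapts Skandalis's argument \cite{Sk}, which combines a Kazhdan projection with the Akemann--Ostrand property; compare also \cite{HLS}. We apply it to a field of twisted reduced group $C^*$-algebras. The use of property (T) and $2$-cocycles to obstruct lifting comes from Ioana, Spaas and Wiersma \cite{ISW}. The usual tensor products do not detect our example, so we use a limit of maximal tensor norms.

\subsection{Notation and conventions}

We write $B[0,1]$ for $C([0,1],B)$, $SB$ for $C_0((0,1),B)$, and $\Nb$ for $\N\cup\{\infty\}$. The symbol $\otimes$ is the minimal tensor product, and $\odot$ is the algebraic one. For a sequence $(B_n)$ we put $\Q(B_n):=\prod B_n/\bigoplus B_n$. We fix the nuclear $C^*$-algebra
$$
G:=C_0(0,1)\otimes\Oi\otimes\K\otimes\K,
$$
which is $KK$-equivalent to $C_0(0,1)$.

\subsection{Outline of the paper}

Section \ref{reform} reformulates the UCT in terms of deformations, and Section \ref{near} deals with near inclusions. Section \ref{mv} turns decompositions into deformations. Section \ref{mainsec} deduces the positive results. Section \ref{exsec}, which is independent of the others, proves Theorem \ref{counter}.

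\section{Reformulating the UCT}\label{reform}

Our goal in this section is a homotopical criterion for the UCT. We treat the two theories together: $\T$ denotes either $KK$ or $E$, and the $KK$-UCT is the usual UCT. Products are written in the order of composition of maps.

\subsection{Background}

We use the following standard facts about separable $C^*$-algebras \cite{Bl,CH,GHT}.
\begin{enumerate}[(B1)]
\item The theory $\T$ has six-term exact sequences for semisplit extensions, and for all extensions if $\T=E$. It turns $c_0$-sums in the first variable into products, and is compatible with tensoring by nuclear algebras. The map $KK(A,B)\to E(A,B)$ is bijective if $A$ is $K$-nuclear, and so if $A$ is nuclear.
\item The group $E(A,B)$ consists of the homotopy classes of asymptotic morphisms from $SA\otimes\K$ to $SB\otimes\K$. The group $KK(A,B)$ has the same description, with asymptotic morphisms and homotopies consisting of ccp maps \cite{HLT}. These descriptions are natural for $*$-homomorphisms, and the identity map represents $1_A$.
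\item The category $KK$ is triangulated \cite{MN}. Its exact triangles are isomorphic to mapping cone triangles, so they induce long exact sequences in both theories.
\end{enumerate}
In particular, the $\T$-UCT is preserved by $\T$-equivalence, suspension, countable sums and semisplit extensions.

\begin{lemma}\label{triangle}
For every separable $A$ there is an exact triangle
$$
N\xrightarrow{\ \lambda\ }A\xrightarrow{\ \nu\ }B\longrightarrow SN
$$
in $KK$, where $N$ is a unital UCT Kirchberg algebra and $B$ is acyclic. The map $\nu^*:\T(B,B')\to\T(A,B')$ is bijective for all acyclic $B'$. Moreover, $A$ satisfies the $\T$-UCT if and only if $\T(B,B)=0$, and if and only if $\lambda$ is a $\T$-equivalence.
\end{lemma}

\begin{proof}
Choose $N$ with $K_*(N)\cong K_*(A)$ \cite[Section 4.3]{Ro}. Use the UCT for $N$ to lift this isomorphism to $\lambda$, and complete $\lambda$ to a triangle. Then $B$ is acyclic, and $\nu^*$ is bijective because $\T(N,B')=\T(SN,B')=0$.

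If $A$ satisfies the $\T$-UCT, then $\T(B,B)\cong\T(A,B)=0$. If $\T(B,B)=0$, then $\lambda$ is invertible in $\T$ by the long exact sequences. If $\lambda$ is invertible, then $A$ inherits the $\T$-UCT from $N$.
\end{proof}

\subsection{Approximate homomorphisms}

Let $P$ be a separable $C^*$-algebra. An \emph{approximate homomorphism} is a pointwise bounded sequence of maps $\phi_n:P\to B_n$ that induces a $*$-homomorphism $P\to\Q(B_n)$. Two are \emph{equivalent} if they induce the same $*$-homomorphism. When $\T=KK$, we call $(\phi_n)$ \emph{admissible} if each $\phi_n$ is ccp. When $\T=E$, every approximate homomorphism is called admissible.

\begin{lemma}\label{adjust}
\begin{enumerate}[(i)]
\item Let $\phi_n:P\to B_n$ be admissible, and let $C_n\subseteq B_n$ be subalgebras with $d(\phi_n(a),C_n)\to0$ for all $a$. If $\T=KK$, assume that each $C_n$ is cp-complemented. Then $(\phi_n)$ is equivalent to an admissible sequence with values in $C_n$.
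\item Let $\phi_n:P\to B_n[0,1]$ and $\psi_n:P\to B_n$ be admissible, with $(\ev_0\phi_n)$ equivalent to $(\psi_n)$. Then $(\phi_n)$ is equivalent to an admissible $(\phi_n')$ with $\ev_0\phi'_n=\psi_n$ and $\ev_1\phi_n'=\ev_1\phi_n$. The same holds with the endpoints exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\T=E$, choose nearby elements in (i), and add $(1-t)(\psi_n(a)-\phi_n(a)(0))$ in (ii). Now let $\T=KK$, and let $(a_j)$ be dense in $P$.

For (i), choose $c_{j,n}\in C_n$ with $\|c_{j,n}-\phi_n(a_j)\|\to0$ for each $j$. Compose $\phi_n$ with a ccp map $B_n\to C_n$ that moves $c_{1,n},\dots,c_{n,n}$ by less than $1/n$.

For (ii), choose $\delta_n\in(0,1)$ such that $\phi_n(a_1),\dots,\phi_n(a_n)$ vary by less than $1/n$ on $[0,\delta_n]$. With $\chi_n(t):=\max\{0,1-t/\delta_n\}$, put
\[
\phi'_n(a)(t):=(1-\chi_n(t))\phi_n(a)(t)+\chi_n(t)\psi_n(a).\qedhere
\]
\end{proof}

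\begin{definition}\label{deform}
Let $(M_n)$ be a sequence of $C^*$-subalgebras of $P$. We say that $P$ \emph{$\T$-deforms into} $(M_n)$ if there is an admissible approximate homomorphism $H_n:P\to P[0,1]$ such that $H_n(a)(0)\to a$ and $H_n(a)(1)\in M_n$ for all $a\in P$. If all the $M_n$ equal $M$, we say that $P$ $\T$-deforms into $M$.
\end{definition}

\begin{lemma}\label{compose}
Let $\kappa_n:P\to F_n$ be admissible, and suppose that each $F_n$ is separable and $\T$-deforms into a subalgebra $N_n$. Then there is an admissible $L_n:P\to F_n[0,1]$ such that $(\ev_0L_n)$ is equivalent to $(\kappa_n)$ and $\ev_1L_n$ takes values in $N_n$.
\end{lemma}

\begin{proof}
Let $(H^n_m)_m$ be the deformation of $F_n$, and let $(a_j)$ be dense in $P$. List as $w_1,w_2,\dots$ the noncommutative $*$-polynomials in countably many variables with coefficients in $\mathbb{Q}(i)$ and no constant term. As $*$-homomorphisms are contractive, we may choose $m(n)$ so that $L'_n:=H^n_{m(n)}\circ\kappa_n$ satisfies
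\begin{align*}
\|w_i(L'_n(a_1),L'_n(a_2),\dots)\|&\leq\|w_i(\kappa_n(a_1),\kappa_n(a_2),\dots)\|+1/n,\\
\|L'_n(a_i)(0)-\kappa_n(a_i)\|&\leq 1/n
\end{align*}
for $i\leq n$. Put $Y_n:=\{g\in F_n[0,1]\mid g(1)\in N_n\}$. The first inequality shows that $a_j\mapsto[(L'_n(a_j))_n]$ extends to a $*$-homomorphism $P\to\Q(Y_n)$. If $\T=E$, let $(L_n)$ be any lift of it. If $\T=KK$, then $(L_n')$ is itself a ccp lift, by continuity. The second inequality gives the condition at $0$.
\end{proof}

\subsection{Deformations and the UCT}

The $E$-theory case of the next lemma is due to Carri\'on and Schafhauser, and the nuclear case to Dadarlat \cite[Corollary 5.2]{Da05}.

\begin{lemma}\label{phantom}
Let $B$ be separable. Suppose that $y\in\T(B,C(\Nb,B))$ satisfies $\ev_ny=0$ for all $n\in\N$, and $\ev_\infty y=1_B$. Then $\T(B,B)=0$.
\end{lemma}

\begin{proof}
Let $\T=E$. By \cite[Theorem A]{CS}, the hypothesis says that $1_B$ lies in the closure of zero in $E(B,B)$. Thus $B$ is equivalent to $0$ in the Hausdorff quotient $EL$ of $E$-theory. It is also proved in \cite{CS} that $EL$-equivalent separable $C^*$-algebras are $E$-equivalent, which gives the result.

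Let $\T=KK$, and put $P:=SB\otimes\K$. Represent $y$ by a ccp asymptotic morphism $\phi_t=(\phi_t^n)_{n\in\Nb}:P\to C(\Nb,P)$. For compact $\Omega\subseteq P$, call a ccp map $\eta$ on $P$ \emph{$(\Omega,\epsilon)$-multiplicative} if $\|\eta(ab)-\eta(a)\eta(b)\|\leq\epsilon$ for $a,b\in\Omega$.

We claim that for all $\Omega$ and $\epsilon>0$, there is a point-norm continuous path of $(\Omega,\epsilon)$-multiplicative maps $P\to P$ from $\id$ to $0$. Choose $t_0$ so large that $\phi_t$ is $(\Omega,\epsilon/2)$-multiplicative for $t\geq t_0$, and that a homotopy from $\id$ to $\phi^\infty$, taken at time $t_0$, gives a suitable path from $\id$ to $\phi^\infty_{t_0}$. Next choose $n$ so large that the line segment from $\phi^\infty_{t_0}$ to $\phi^n_{t_0}$ consists of $(\Omega,\epsilon)$-multiplicative maps. Then choose $t_1\geq t_0$ so that a null-homotopy of $\phi^n$ is $(\Omega,\epsilon)$-multiplicative at time $t_1$. Following $\phi^n_t$ from $t_0$ to $t_1$, and then this null-homotopy, completes the path.

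Now choose inductively an increasing sequence of compact sets $\Omega_k$ with dense union, and such paths $(\eta^k_s)_{s\in[0,1]}$ for $(\Omega_k,1/k)$, with $\eta^k_s(\Omega_k)\subseteq\Omega_{k+1}$ for all $s$. For $r\in[0,1]$, define
$$
\Theta_{k+r}(a)(s):=\eta^{k+1}_{s\min\{2r,1\}}\big(\eta^k_{s\min\{2-2r,1\}}(a)\big).
$$
The definitions agree at the integers, and $\Theta_{k+r}$ is $(\Omega_k,2/k)$-multiplicative. So $\Theta$ is a ccp asymptotic morphism $P\to P[0,1]$. It is the identity at $s=0$. It is zero at $s=1$, as one of the two minima is always $1$. Hence $1_B=0$.
\end{proof}

\begin{proposition}\label{dominate}
Suppose that a separable $C^*$-algebra $P$ $\T$-deforms into a sequence $(M_n)$ of subalgebras that satisfy the $\T$-UCT. Then $P$ satisfies the $\T$-UCT.
\end{proposition}

\begin{proof}
Let $(H_n)$ be the deformation. The algebra $Y_n:=\{g\in P[0,1]\mid g(1)\in M_n\}$ is homotopy equivalent to $M_n$, so it satisfies the $\T$-UCT. Put
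$$
W:=\Big\{(a,(g_n))\in P\oplus\prod Y_n\ \Big|\ \|g_n-H_n(a)\|\to0\Big\}.
$$
This is a separable $C^*$-algebra, and the first coordinate map $q$ gives an extension
$$
0\to\bigoplus Y_n\to W\xrightarrow{\ q\ }P\to0.
$$
If $\T=KK$, then $a\mapsto(a,(H_n(a)))$ is a ccp section. So in either case $q^*:\T(P,B')\to\T(W,B')$ is bijective for acyclic $B'$. Let $\nu\in KK(P,B)$ be as in Lemma \ref{triangle}. It follows that
\begin{equation}\label{bij}
(\nu q)^*:\T(B,B')\to\T(W,B')\quad\text{is bijective for all acyclic }B'.
\end{equation}

Define a $*$-homomorphism $\omega:W\to C(\Nb,P)$ by sending $(a,(g_n))$ to the sequence $(g_n(0))$, which converges to $a$. As $C(\Nb,B)$ is acyclic, line \eqref{bij} gives $y\in\T(B,C(\Nb,B))$ with
$$
y\nu q=(1_{C(\Nb)}\otimes\nu)\,\omega.
$$
For finite $n$, the class $(\ev_ny)\nu q=\nu\,\ev_n\omega$ factors through an element of $\T(Y_n,B)=0$. Also $(\ev_\infty y)\nu q=\nu q$. By line \eqref{bij} again, $\ev_ny=0$ and $\ev_\infty y=1_B$. Lemmas \ref{phantom} and \ref{triangle} complete the proof.
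\end{proof}

There is a converse, in which the subalgebras are nuclear even if the given algebra is not.

\begin{proposition}\label{core}
Let $F$ be a separable unital $C^*$-algebra that satisfies the $\T$-UCT. Then $F\otimes G$ $\T$-deforms into a nuclear subalgebra that satisfies the UCT.
\end{proposition}

\begin{proof}
Lemma \ref{triangle} gives a unital UCT Kirchberg algebra $N$ and a class $\lambda\in KK(N,F\otimes\Oi)$ that is a $\T$-equivalence. By Kirchberg's existence theorem (\cite[Theorem 8.3.3]{Ro}, \cite[Theorem A]{Ga}), if $N$ is separable, unital and nuclear and $U$ is unital and properly infinite, then every class in $KK(N,U)$ comes from a full $*$-homomorphism $N\to U\otimes\K$. So $\lambda$ comes from an embedding $N\subseteq F\otimes\Oi\otimes\K$.

Put $N':=SN\otimes\K\subseteq F\otimes G$. By (B2), the inverse of $\lambda$ is represented by an asymptotic morphism $F\otimes G\to N'$ whose composition with the inclusion is homotopic to the identity. If $\T=KK$, the asymptotic morphism and the homotopy are ccp. Restrict the homotopy to integer times, and apply Lemma \ref{adjust}(ii) at the endpoint $1$.
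\end{proof}

\section{Near inclusions}\label{near}

This section collects the perturbation theory that we need. The first result is \cite[Theorem 2.3]{HKW}, with rounded constants. It builds on work of Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}.

\begin{theorem}[Hirshberg--Kirchberg--White]\label{hkw}
Let $N$ and $Z$ be subalgebras of a $C^*$-algebra, with $N$ separable and nuclear. Suppose that $N\subset_\gamma Z$ with $\gamma\leq10^{-7}$. For every finite $X\subseteq N$ there is an injective $*$-homomorphism $\theta:N\to Z$ with $\|\theta(x)-x\|\leq100\gamma^{1/2}\|x\|$ for all $x\in X$. \qed
\end{theorem}

The remaining two arguments are standard; compare \cite[Section 2]{CSSW}.

\begin{lemma}\label{tensor}
Let $C,F\subseteq A$. If $M_k(F)\subset_\epsilon M_k(C)$ for all $k$, then $F\otimes G\subset_{2\epsilon}C\otimes G$.
\end{lemma}

\begin{proof}
Let $x\in F\otimes G$ be a contraction. Choose ccp maps $\alpha:G\to M_k$ and $\beta:M_k\to G$ with $\|(\id\otimes\beta\alpha)(x)-x\|<\epsilon$. Choose $c\in M_k(C)$ within $\epsilon$ of $(\id\otimes\alpha)(x)$. Then $(\id\otimes\beta)(c)$ is within $2\epsilon$ of $x$.
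\end{proof}

\begin{proof}[Proof of Proposition \ref{auto}]
Choose data $C_n,D_n,F_n,h_n$ as in Definition \ref{decomp} for tolerances $\epsilon_n\to0$ and increasing finite sets with dense union in the unit ball of $A$. Let $U$ be the unitization of $\bigoplus F_n$. Then $U$ has the similarity property: every bounded unital homomorphism $U\to\mathcal{B}(H)$ is similar to a $*$-homomorphism. In case (i) this holds because $U$ is nuclear \cite{Ch}. The theorem of \cite{OAI} states that it holds for every unital $C^*$-algebra.

By Pisier's theorem \cite{Pis}, the similarity property gives constants $\ell$ and $c$ such that, for every $k$, each contraction in $M_k(U)$ can be written as
$$
\alpha_0d_1\alpha_1\cdots d_\ell\alpha_\ell,\qquad \prod\|\alpha_i\|\prod\|d_i\|\leq c.
$$
Here the $\alpha_i$ are rectangular scalar matrices and the $d_i$ are diagonal matrices over $U$. Each $F_n$ is a direct summand of $U$, so has such factorizations with the same constants. Replace each entry of $d_i$ by an element of $C_n$ within $\epsilon_n\|d_i\|$ of it. The product changes by at most $c((1+\epsilon_n)^\ell-1)$, which is independent of $k$ and tends to zero. The same applies to $D_n$.
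\end{proof}

\section{A Mayer--Vietoris deformation}\label{mv}

Our goal in this section is the following result, which is the main step in the proofs of the positive theorems.

\begin{proposition}\label{mvprop}
Let $A$ be separable and unital, and suppose that it decomposes completely over subalgebras that satisfy the $\T$-UCT. If $\T=KK$, assume that these subalgebras are cp-complemented. Then $P:=S(A\otimes G)$ $\T$-deforms into a sequence of subalgebras that satisfy the $\T$-UCT.
\end{proposition}

\begin{proof}
Choose complete decompositions $C_n,D_n,F_n,h_n$ for tolerances tending to zero and increasing finite sets with dense union in the unit ball of $A$. Write $A':=A\otimes G$, and define $C_n'$, $D_n'$ and $F_n'$ similarly. By Lemma \ref{tensor},
\begin{equation}\label{nearincl}
F_n'\subset_{\gamma_n}C_n'\quad\text{and}\quad F_n'\subset_{\gamma_n}D_n',\qquad\text{where }\gamma_n\to0.
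\end{equation}
We may assume that $\gamma_n\leq10^{-7}$. If $\T=KK$, then $C_n'$, $D_n'$ and $F_n'$ are cp-complemented in $A'$, as one sees by tensoring the ccp maps with $\id_G$.

\medskip\noindent\emph{Step 1: functional calculus.} The element $h:=[(h_n)]\in\Q(A)$ commutes with $A$. It lies in the unital algebra $\Q(F_n)$, which is contained in $\Q(C_n)\cap\Q(D_n)$. Moreover,
$$
hA\subseteq\Q(C_n),\quad(1-h)A\subseteq\Q(D_n),\quad h(1-h)A\subseteq\Q(F_n).
$$
As $C[0,1]$ and $G$ are nuclear, there is a $*$-homomorphism
$$
\mu:A'[0,1]\to\Q(A'),\qquad \varphi\otimes a\otimes x\mapsto[(\varphi(h_n)a\otimes x)_n].
$$
It sends a constant function to its value. Approximating $\varphi$ by polynomials shows that
\begin{equation}\label{where}
\mu(g)\in\begin{cases}\Q(C_n')&\text{if }g(0)=0,\\ \Q(D_n')&\text{if }g(1)=0,\\ \Q(F_n')&\text{if }g(0)=g(1)=0.\end{cases}
\end{equation}

The map $\mu$ has a ccp lift. Indeed, let $(\varphi_i)$ be a finite partition of unity on $[0,1]$, and let $s_i$ be in the support of $\varphi_i$. The ccp maps
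$$
g\mapsto\sum_i(\varphi_i(h_n)^{1/2}\otimes1)\,g(s_i)\,(\varphi_i(h_n)^{1/2}\otimes1)
$$
lift $g\mapsto\mu(\sum_i\varphi_i\otimes g(s_i))$, which tends to $\mu(g)$ as the mesh tends to zero. A diagonal argument gives a ccp lift $(\mu_n)$ of $\mu$. As the $\mu_n$ are linear contractions, their asymptotic properties hold uniformly on compact sets.

Extend each $f\in P=C_0((0,1),A')$ by zero to $\R$, and define $f_t\in A'[0,1]$ by $f_t(s):=f(s+t)$. Then $f_t(0)=0$ for $t\leq0$, and $f_t(1)=0$ for $t\geq0$. Also $f_{-1}=f_1=0$.

\medskip\noindent\emph{Step 2: passing to nuclear subalgebras.} By line \eqref{where} and Lemma \ref{adjust}(i), the maps $f\mapsto\mu_n(f_0)$ are equivalent to an admissible sequence with values in $F_n'$. By Proposition \ref{core}, each $F_n'$ $\T$-deforms into a nuclear UCT subalgebra $N_n$. Lemma \ref{compose} and Lemma \ref{adjust}(ii) now give an admissible $L_n:P\to A'[0,1]$ such that
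\begin{equation}\label{Ln}
L_n(f)(0)=\mu_n(f_0),\quad l_n(f):=L_n(f)(1)\in N_n,\quad d(L_n(f),F_n'[0,1])\to0.
\end{equation}

\medskip\noindent\emph{Step 3: the homotopy.} Identify $C_0((-3,3),A')$ with $P$ using $t\mapsto(t+3)/6$. Let $b(t)$ equal $t+2$ on $[-3,-2]$, $0$ on $[-2,2]$, and $t-2$ on $[2,3]$. For $r\in[0,1]$, put
$$
\Xi_n^r(f)(t):=\mu_n\Big(s\mapsto f\big(r(s+b(t))+(1-r)\tfrac{t+3}{6}\big)\Big).
$$
The argument of $f$ is at most $0$ when $t=-3$, and at least $1$ when $t=3$. So $\Xi_n^r(f)\in P$. We have $\Xi^0_n(f)\to f$ and $\Xi_n^1(f)(t)=\mu_n(f_{b(t)})$. Next put
$$
\Psi_n^r(f)(t):=\begin{cases}\mu_n(f_{b(t)})&\text{if }2\leq|t|\leq3,\\ L_n(f)\big(r\min\{1,2-|t|\}\big)&\text{if }|t|\leq2.\end{cases}
$$
By line \eqref{Ln}, this is continuous in $(r,t)$ and $\Psi_n^0=\Xi_n^1$. Concatenating $\Xi_n$ and $\Psi_n$ in the variable $r$ gives an admissible approximate homomorphism $H_n:P\to P[0,1]$, with $H_n(f)(0)\to f$ and $\ev_1H_n=\Psi_n^1$.

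\medskip\noindent\emph{Step 4: the subalgebras.} Put
$$
Z_n:=\{g\in C([-1,1],A')\mid g(-1)\in C_n',\ g(1)\in D_n'\},
$$
and regard $N_n$ as an algebra of constant functions on $[-1,1]$. A contraction $x\in N_n$ is within $\gamma_n$ of some $c\in C_n'$ and some $d\in D_n'$, and hence of the affine path from $c$ to $d$. Thus $N_n\subset_{\gamma_n}Z_n$.

Let $(f^{(j)})$ be dense in $P$. Apply Theorem \ref{hkw} to the set $\{l_n(f^{(j)})\mid j\leq n\}$. We get embeddings $\theta_n:N_n\to Z_n$ with
\begin{equation}\label{theta}
\|\theta_n(l_n(f))-l_n(f)\|\to0
\end{equation}
for each $f=f^{(j)}$. Both terms define $*$-homomorphisms from $P$ to the sequence algebra, so line \eqref{theta} holds for all $f\in P$.

Let $M_n\subseteq C_0((-3,3),A')$ consist of the functions $g$ such that
$$
g([-3,-1])\subseteq C_n',\qquad g|_{[-1,1]}\in\theta_n(N_n),\qquad g([1,3])\subseteq D_n'.
$$
Every element of $\theta_n(N_n)\subseteq Z_n$ extends piecewise linearly to an element of $M_n$. So restriction to $[-1,1]$ gives a semisplit extension
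$$
0\to SC_n'\oplus SD_n'\to M_n\to\theta_n(N_n)\to0.
$$
Hence $M_n$ satisfies the $\T$-UCT.

\medskip\noindent\emph{Step 5: the endpoint.} We claim that $(\Psi_n^1)$ is equivalent to an admissible sequence with values in $M_n$. On $[-1,1]$, the function $\Psi^1_n(f)$ is constant with value $l_n(f)$. Replace it there by $\theta_n(l_n(f))$, using line \eqref{theta}.

On $[-3,-1]$, the distance from $\Psi_n^1(f)(t)$ to $C_n'$ tends to zero uniformly in $t$. This follows from line \eqref{where} on $[-3,-2]$, and from lines \eqref{Ln} and \eqref{nearincl} on $[-2,-1]$. By a partition of unity, the distance from this part of $\Psi^1_n(f)$ to $C_0((-3,-1],C_n')$ tends to zero. If $\T=KK$, this subalgebra is cp-complemented in $C_0((-3,-1],A')$. So Lemma \ref{adjust}(i) lets us move this part into it. Lemma \ref{adjust}(ii), applied inside $C_n'$, then lets us make its value at $-1$ equal to $\theta_n(l_n(f))(-1)$. Treat $[1,3]$ in the same way, using $D_n'$. The three parts now fit together, which proves the claim.

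A final application of Lemma \ref{adjust}(ii), to $(H_n)$, gives the required deformation.
\end{proof}

\section{Main theorems}\label{mainsec}

We can now put the pieces together.

\begin{proof}[Proof of Theorems \ref{mainE} and \ref{mainKK}]
By Propositions \ref{mvprop} and \ref{dominate}, the algebra $S(A\otimes G)$ satisfies the $\T$-UCT. It is $KK$-equivalent to $A$ by Bott periodicity. This proves Theorem \ref{mainKK} and the first statement of Theorem \ref{mainE}.

Suppose now that $A$ satisfies the $E$-UCT. If $KK(A,B)\to E(A,B)$ is always injective, then $KK(A,B)=0$ for acyclic $B$. Conversely, if $A$ satisfies the UCT, then it is $KK$-equivalent to a commutative algebra, and the map is bijective by (B1). The map is also bijective if $A$ is $K$-nuclear. Finally, if $A$ has the lifting property, then so does $SA\otimes\K$ \cite{Ki}. Every asymptotic morphism or homotopy defined on $SA\otimes\K$ is then asymptotically equal to a ccp one, so the map is bijective by (B2).
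\end{proof}

The next corollary extends Dadarlat's theorem \cite[Theorem 1.1]{Da03}. It does not require a unit.

\begin{corollary}\label{local}
Let $A$ be separable, and let $M_n\subseteq A$ be subalgebras with $d(a,M_n)\to0$ for all $a\in A$. If each $M_n$ satisfies the $E$-UCT, then so does $A$. If each $M_n$ is cp-complemented and satisfies the UCT, then $A$ satisfies the UCT.
\end{corollary}

\begin{proof}
Apply Lemma \ref{adjust}(i) to the identity maps of $A$. Regarding the resulting maps as constant paths gives a deformation into $(M_n)$, and Proposition \ref{dominate} applies.
\end{proof}

Recall from \cite[Definition 1.3]{WY} that the algebras of \emph{finite complexity relative to} $\mathcal{C}$ are obtained from those locally approximated by members of $\mathcal{C}$ by transfinite iteration of decomposability. The following corollary uses \cite{OAI}.

\begin{corollary}\label{complexity}
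A separable unital $C^*$-algebra of finite complexity relative to the $C^*$-algebras with the $E$-UCT satisfies the $E$-UCT. If it is $K$-nuclear or has the lifting property, then it satisfies the UCT.
\end{corollary}

\begin{proof}
Use transfinite induction. Corollary \ref{local} is the base case. Proposition \ref{auto}(ii) and Theorem \ref{mainE} give the inductive step. The last statement follows as in the proof of Theorem \ref{mainE}.
\end{proof}

\section{The counterexample}\label{exsec}

In this section we prove Theorem \ref{counter}. We first build an extension of exact $C^*$-algebras for which excision fails in $KK$-theory. We then express this failure as an increasing union of cones.

\subsection{A field of twisted group algebras}

\begin{lemma}\label{group}
There is a central extension $1\to\langle z\rangle\to\Lambda\to\Gamma\to1$ in which $z$ has infinite order, $\Gamma$ is hyperbolic, and $\Lambda$ has property (T).
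\end{lemma}

\begin{proof}
Let $\Delta:=Sp_4(\Z)$, and let $\widetilde\Delta$ be its preimage in the universal cover of $Sp_4(\R)$. This is a central extension of $\Delta$ by $\Z$ that has property (T) \cite[Section 1.7]{BHV}.

Belegradek and Osin \cite{BeO} show that every finitely presented group is of the form $\Gamma/\Gamma_0$, where $\Gamma$ is hyperbolic and $\Gamma_0$ is a quotient of any prescribed non-elementary hyperbolic group. Prescribing a group with property (T), we get $\Delta=\Gamma/\Gamma_0$ where $\Gamma_0$ has property (T). The fibre product $\Lambda:=\Gamma\times_\Delta\widetilde\Delta$ is a central extension of $\Gamma$ by $\Z$. It is also an extension of $\widetilde\Delta$ by $\Gamma_0$, so it has property (T).
\end{proof}

We need two facts about hyperbolic groups; see \cite[Section 5.3]{BrO}. First, $\Gamma$ acts amenably on a compact metrizable space $X$. Second, it has the \emph{Akemann--Ostrand property}: if $\lambda$ and $\rho$ are the left and right regular representations, then for $a_i,b_i\in C^*_r(\Gamma)$,
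\begin{equation}\label{AO}
\Big\|\sum\lambda(a_i)\rho(b_i)\Big\|_{\mathcal{B}(\ell^2\Gamma)/\K}\leq\Big\|\sum\lambda(a_i)\otimes\rho(b_i)\Big\|.
\end{equation}

The action of $\Lambda$ on $X$ through $\Gamma$ is also amenable. To see this, take a finitely supported, almost equivariant map $X\to\mathrm{Prob}(\Gamma)$, and spread each point mass uniformly along a long interval in the corresponding coset of $\langle z\rangle$. So $C(X)\rtimes\Lambda$ is nuclear and contains $C^*_r(\Lambda)$. The canonical unitary $u_z$ is central in it.

Put $\zeta_k:=e^{i/k}$ and $Y:=\{1\}\cup\{\zeta_k\mid k\geq1\}$. Let $D$ be the quotient of $C(X)\rtimes\Lambda$ by the ideal generated by the elements $\varphi(u_z)$ with $\varphi\in C_0(\mathbb{T}\setminus Y)$. Let $B\subseteq D$ be the image of $C^*_r(\Lambda)$. Let $e_k\in B$ be the spectral projection of $u_z$ at $\zeta_k$, which is central in $D$, and put $r_n:=e_1+\dots+e_n$. Define ideals
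$$
J:=\overline{\textstyle\bigcup r_nD}\subseteq D,\qquad I:=B\cap J=\overline{\textstyle\bigcup r_nB}\subseteq B.
$$
The ideal $J$ is generated by $1-u_z$, so $D/J=C(X)\rtimes\Gamma$. This is also the reduced crossed product. The quotient map $\pi:D\to D/J$ therefore restricts to extensions
$$
0\to I\to B\to C^*_r(\Gamma)\to0\quad\text{and}\quad0\to J\to B+J\to C^*_r(\Gamma)\to0.
$$
The second is semisplit. Indeed, $\pi$ has a ccp section by the Choi--Effros theorem, and $B+J=\pi^{-1}(C^*_r(\Gamma))$.

For $\zeta\in\mathbb{T}$, consider the Hilbert space of functions $\xi:\Lambda\to\C$ with $\xi(zx)=\overline\zeta\xi(x)$ and $|\xi|\in\ell^2\Gamma$. Left and right translation give commuting representations $\lambda_\zeta$ and $\rho_\zeta$ of $\Lambda$, with $\lambda_\zeta(z)=\zeta$ and $\rho_\zeta(z)=\overline\zeta$. Restriction to a transversal identifies the Hilbert space with $\ell^2\Gamma$. Then $\lambda_\zeta(g)$ and $\rho_\zeta(g)$ depend strongly continuously on $\zeta$, and $\lambda_1$ and $\rho_1$ are the regular representations of $\Gamma$.

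As $\lambda_\zeta$ is induced from an amenable subgroup, it extends to $C^*_r(\Lambda)$. If $\zeta\in Y$, it descends to $B$. Indeed, an element $b$ of the kernel of $C^*_r(\Lambda)\to B$ is the limit of $\varphi_i(u_z)b$, where $(\varphi_i)$ is an approximate unit for $C_0(\mathbb{T}\setminus Y)$, and $\varphi_i(\zeta)=0$.

\subsection{Failure of excision}

Let $U_k$ be the quotient of the full group algebra $C^*(\Lambda)$ by the relation $z=\overline{\zeta_k}$. For a separable $C^*$-algebra $P$, let $R(P)$ be the Hausdorff completion of $P\odot\C[\Lambda]$ for the $C^*$-seminorm
$$
\|x\|_R:=\limsup_{k\to\infty}\|x\|_{P\otimes_{\max}U_k}.
$$

\begin{lemma}\label{functor}
The functor $R$ preserves surjections and inclusions of ideals. It commutes with tensoring by $\K$, and by $C_0(\Omega)$ for second countable locally compact $\Omega$. The functor $K_*\circ R$ takes $*$-homomorphisms that are $KK$-equivalences to isomorphisms.
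\end{lemma}

\begin{proof}
The maximal tensor product is functorial and preserves inclusions of ideals, so the first statement holds. The identity $R(P\otimes\K)=R(P)\otimes\K$ can be checked on the dense union of the algebras $M_n(P)\odot\C[\Lambda]$, where it is clear. For $x\in C_0(\Omega)\odot P\odot\C[\Lambda]$, the functions $w\mapsto\|x(w)\|_{P\otimes_{\max}U_k}$ are equicontinuous and vanish uniformly at infinity. So the supremum over $w$ commutes with the limit superior over $k$, and $R(C_0(\Omega,P))=C_0(\Omega,R(P))$.

Let $q:P\to P/P_0$ be a quotient map that is split by a $*$-homomorphism $s$. The bounded map $\id-R(sq)$ sends $P\odot\C[\Lambda]$ into $P_0\odot\C[\Lambda]$, and is the identity on the kernel of $R(q)$. So this kernel is $R(P_0)$. Thus $K_*\circ R$ is homotopy invariant, stable and split exact. It therefore factors through $KK$, by Higson's theorem \cite{Hi}.
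\end{proof}

\begin{lemma}\label{kernel}
The kernel $\mathcal{J}$ of the surjection $R(B)/R(I)\to R(C^*_r(\Gamma))$ has $K_0(\mathcal{J})\neq0$.
\end{lemma}

\begin{proof}
The pair $(\lambda_{\zeta_k},\rho_{\zeta_k})$ defines a representation of $B\otimes_{\max}U_k$ on $\ell^2\Gamma$. On $B\odot\C[\Lambda]$, these representations converge strongly to the one given by $\sigma(b\otimes g):=\lambda(\pi(b))\rho_1(g)$. Hence $\|\sigma(x)\|\leq\|x\|_R$. As $\sigma$ vanishes on $I\odot\C[\Lambda]$, it defines a representation of $R(B)/R(I)$.

Similarly, the representations $\lambda\otimes\rho_{\zeta_k}$ of $C^*_r(\Gamma)\otimes_{\max}U_k$ converge strongly to $\lambda\otimes\rho_1$. So $\lambda\otimes\rho_1$ extends to $R(C^*_r(\Gamma))$. Line \eqref{AO} now shows that the essential norm of $\sigma(x)$ is at most $\|R(\pi)(x)\|$ for all $x\in R(B)$. In particular, $\sigma(\mathcal{J})\subseteq\K(\ell^2\Gamma)$.

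Let $p\in C^*(\Lambda)$ be the Kazhdan projection. In every unitary representation, it acts as the projection onto the invariant vectors. Define $\delta:C^*(\Lambda)\to R(B)$ by $g\mapsto u_g\otimes g$. Then $\sigma\delta$ is the conjugation representation on $\ell^2\Gamma$. This fixes the point mass at the identity, so $\sigma\delta(p)\neq0$.

On the other hand, define $\delta_k:C^*(\Lambda)\to C^*_r(\Gamma)\otimes_{\max}U_k$ by $g\mapsto\pi(u_g)\otimes g$. Then $\delta_k(z)=\overline{\zeta_k}\neq1$, so $\delta_k(p)=0$. For $x\in\C[\Lambda]$, it follows that
$$
\|R(\pi)\delta(x)\|=\limsup_k\|\delta_k(x-p)\|\leq\|x-p\|.
$$
Letting $x$ tend to $p$ gives $R(\pi)\delta(p)=0$. So $\delta(p)$ defines a projection in $\mathcal{J}$. Its image under $\sigma$ is a non-zero compact projection, which has non-zero class in $K_0(\K)=\Z$.
\end{proof}

Put $V:=\{g\in C_0((0,1],B)\mid g(1)\in I\}$.

\begin{proposition}\label{excision}
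The map $q:V\to SC^*_r(\Gamma)$, $g\mapsto\pi\circ g$, is not a $KK$-equivalence.
\end{proposition}

\begin{proof}
The algebra $V$ is the sum of the ideals $SB$ and $C_0((0,1],I)$ of $C_0((0,1],B)$. So Lemma \ref{functor} gives
$$
R(V)=\{g\in C_0((0,1],R(B))\mid g(1)\in R(I)\}.
$$
The map $R(q)$ is the composition
$$
R(V)\to S\big(R(B)/R(I)\big)\to SR(C^*_r(\Gamma)).
$$
The first map is surjective and its kernel is a cone, so it is an isomorphism on $K$-theory. The second is surjective with kernel $S\mathcal{J}$, so it is not an isomorphism on $K$-theory, by Lemma \ref{kernel}. Now apply Lemma \ref{functor}.
\end{proof}

\subsection{An increasing union of cones}

\begin{proof}[Proof of Theorem \ref{counter}]
For part (i), define
$$
A:=\{f\in C_0((0,1]^2,B+J)\mid f(1,t)\in B\text{ and }f(s,1)\in J\text{ for all }s,t\}.
$$
This is a subalgebra of the separable nuclear algebra $C_0((0,1]^2,D)$, so it is separable and exact. Consider the subalgebras
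$$
A_n:=r_nA\ \oplus\ C_0\big((0,1]\times(0,1),(1-r_n)B\big).
$$
The second summand is a cone in the variable $s$. As $r_nD\subseteq J$, the first summand is
$$
r_nA=\{f\in C_0((0,1]^2,r_nD)\mid f(1,t)\in r_nB\text{ for all }t\},
$$
which is a cone in the variable $t$. A direct sum of two cones is a cone, so each $A_n$ is a cone.

Splitting off the central projection $e_{n+1}$ shows that $A_n\subseteq A_{n+1}$. Each $A_n$ contains $C_0((0,1]\times(0,1),B)$. Given $f\in A$, the function $\pi\circ f$ vanishes when $t=1$, so it lifts to some $g\in C_0((0,1]\times(0,1),B)$. Then $f-g\in A$ takes values in $J$, and so $g+r_n(f-g)\in A_n$ converges to $f$. Hence $\bigcup A_n$ is dense in $A$.

Now put $V':=\{g\in C_0((0,1],B+J)\mid g(1)\in J\}$. As $B\cap J=I$, the algebra $A$ is the mapping cone of the inclusion $V\subseteq V'$. The map $V'\to SC^*_r(\Gamma)$ induced by $\pi$ is a semisplit surjection whose kernel is the cone over $J$. So it is a $KK$-equivalence. If $KK(A,A)$ were zero, then the inclusion $V\subseteq V'$ would also be a $KK$-equivalence. The composition of these two maps is $q$, which contradicts Proposition \ref{excision}. This proves part (i).

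For part (ii), note that $K_*(A)=0$ by continuity of $K$-theory. So $A$ fails the UCT, and hence so does its unitization $A^+$. Each $A_n^+$ is homotopy equivalent to $\C$. Choose a faithful unital representation of $A^+$ on a separable Hilbert space $H$ whose image contains no non-zero compact operator.

For a unital subalgebra $P\subseteq A^+$, let $\mathcal{O}(P)$ be the Toeplitz--Pimsner algebra of the correspondence $H\otimes P$, where $P$ acts on the left through $H$. The inclusion $P\to\mathcal{O}(P)$ is a $KK$-equivalence \cite{Pim}. The algebra $\mathcal{O}(P)$ is simple and purely infinite \cite{Ku}, and it is exact because $P$ is \cite{DS}. The universal property gives compatible unital $*$-homomorphisms
$$
\mathcal{O}(A_n^+)\to\mathcal{O}(A_{n+1}^+)\to\mathcal{O}(A^+),
$$
which are injective by simplicity. The closure of the union of the images contains the generators of $\mathcal{O}(A^+)$, so the union is dense. Thus $\mathcal{O}(A^+)$ has all the required properties.
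\end{proof}

\end{document}
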